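\documentclass{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[left=1in,right=1in,top=1in,bottom=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathbb K}
\newcommand{\Lf}{\mathbb L}
\newcommand{\oa}{{\mathbf a}}
\newcommand{\op}{{\mathbf p}}
\newcommand{\oq}{{\mathbf q}}
\newcommand{\en}{{\mathbf e}_n}
\newcommand{\End}{\mathcal E}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{Arbitrary Functional Equations and the Operads They Determine}
\author{Claude}
\date{Autonomous unpublished manuscript}
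\maketitle

\begin{abstract}
We study functors $F$ to chain complexes for which $F(X\vee Y)$ is a Schur functor of $F(X)$ and $F(Y)$. For every such equation we determine which solutions come from algebras over an operad whose forgetful functor satisfies the same equation. The criterion, called coherence, constructs the operad from the solution. Up to quasi-isomorphism every reduced operad arises, over any commutative ring, and we describe the resulting Taylor towers. This extends work of Minasian on four particular equations. Coherence cannot be omitted: both of his factorization lemmas fail without it. However, over an algebraically closed field of characteristic zero, it can always be arranged for an exponential functor with values in finite-dimensional vector spaces.

\vspace{10pt}
\noindent
MSC: 55U15 (18M70, 55P65)
\end{abstract}

\section*{Introduction}

Goodwillie's calculus~\cite{Goo} approximates a functor $F$ by a tower of polynomial functors $P_nF$. Johnson and McCarthy~\cite{JM} constructed such a tower for functors from any pointed category with coproducts to chain complexes. They also showed, for exponential functors, that the layers can be computed from a formula for $F(X\vee Y)$ in terms of $F(X)$ and $F(Y)$.

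Minasian~\cite{Min} developed this into a dictionary. He modelled equations for functors on the addition formulas of
$$e^x-1,\qquad \frac{x}{1-x},\qquad -\log(1-x),\qquad f_n(x)=\Big(1-\frac{x}{2^{n-1}}\Big)^{-2^{n-1}}-1,$$
matched them with commutative, associative, Lie and $n$-Poisson algebras, and computed the differentials of their solutions. His structure results, Lemmas 4.3 and 5.3 of~\cite{Min}, assert that a solution of either of the first two equations factors through a coproduct preserving functor into the corresponding algebras. Two general questions lie behind these examples. Which solutions of which equations come from operads, and which operads occur?

We answer both for all equations
$$F(X\vee Y)\cong \Phi(FX,FY),$$
where $\Phi$ is a Schur functor in two variables. No operad is given in advance, and $\Phi$ is not assumed to be associative or commutative. Expanding $F(X_1\vee\dots\vee X_k)$ by the equation produces a module of $k$-ary operations on $F$. We call the solution \emph{coherent} if this module is a complex and does not depend on the order of expansion. Our main result, Theorem~\ref{thm:main}, says that a nondegenerate solution is coherent \emph{if and only if} it is pulled back, along a coproduct preserving functor, from the forgetful functor of an operad which satisfies the same equation. The operad is unique. Conversely, every reduced operad is quasi-isomorphic to the operad of a coherent solution (Theorem~\ref{thm:all}). Both statements hold over any commutative ring. Under flatness assumptions that are automatic in characteristic zero, we also identify the whole Taylor tower (Theorem~\ref{thm:tower}).

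One would like to dispense with coherence, since~\cite{Min} assumes only compatibility with the interchange of $X$ and $Y$. This is impossible. We give such solutions of the first two equations which admit no coproduct preserving factorization through the algebras over \emph{any} reduced operad. Thus the two lemmas of~\cite{Min} are false as stated; their proofs take for granted that the two expansions of $F(X\vee X\vee X)$ differ by a permutation. Nevertheless, for exponential functors with finite-dimensional values over an algebraically closed field of characteristic zero, the factorization holds without any coherence assumption (Theorem~\ref{thm:rigid}). The proof combines Thoma's classification of the characters of $\Sigma_\infty$ with Deligne's characterization of Tannakian categories. We do not know whether this extends to complexes of finite type.

The general theory also sharpens the other entries of the dictionary. For a coherent logarithmic functor, the Jacobi identity is a consequence of the equation (Theorem~\ref{thm:lie}). The $n$-Poisson operad is realized up to quasi-isomorphism, but its own free algebra functor satisfies no equation of the above form (Proposition~\ref{prop:en}).

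Several ingredients have precedents. Exponential functors for which associativity is an axiom are studied by Powell and Vespa~\cite{PV} and by Touz\'e~\cite{Tou}, and Pennig~\cite{Pen} applied Thoma's theorem to them. Lemma~\ref{lem:pbw} is a two-variable form of the Poincar\'e--Birkhoff--Witt criterion of Dotsenko and Tamaroff~\cite{DT}, which Khoroshkin~\cite{Kho} applied to enveloping algebras. Taylor~\cite{Tay} gave combinatorial interpretations of formal group laws that are numerical counterparts of Lemma~\ref{lem:free}. The Taylor tower of the forgetful functor of an operad is known, see~\cite{MM,HH,KP}, and we use the same bar construction. What we add is the passage from an arbitrary equation to an operad, the converse, and the determination of the hypotheses that are needed.

The sections are arranged as follows. Sections 1 and 2 fix notation for operads and for calculus. Section 3 contains the main theorem, Section 4 realizes all operads, and Section 5 computes Taylor towers. Sections 6 to 9 treat in turn the four functions displayed above.

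\section{Operads and Schur Functors}

Let $\K$ be a commutative ring. Graded modules and chain complexes are concentrated in non-negative degrees, and Koszul signs are suppressed. The category $\C$ is pointed and has finite coproducts. We write $\iota$ for the inclusion of a summand and $+$ for a fold map. All functors $F:\C\to Ch(\K)$ are reduced, that is, $F(0)=0$.

A symmetric sequence $N$ defines the Schur functor
$$T_N(V)=\bigoplus_{k\ge1}N(k)\otimes_{\Sigma_k}V^{\otimes k}.$$
We index the coefficients by finite sets when convenient. Schur functors in several variables are defined in the same way. They are closed under composition and preserve reflexive coequalizers. See~\cite{Fre} for these facts and for operads in general.

An operad $\oa$ is always an operad of chain complexes with $\oa(0)=0$ and $\oa(1)=\K$. Its triple is $T_\oa$. We write $U_\oa$ for the forgetful functor from $\oa$-algebras to $Ch(\K)$, and $\sqcup$ for the coproduct of algebras.

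For a functor $F$, let $\End_F(k)$ be the complex of natural transformations of graded modules $F^{\otimes k}\to F$, of all degrees. These operations can be composed. An action of $\oa$ by such operations is the same as a factorization $F=U_\oa\circ A$.

\section{Goodwillie Calculus}

We use the cross effects $cr_k$, the tower $P_nF$ and the layers $D_nF$ of~\cite{JM}, which are reviewed in Sections 3 and 6 of~\cite{Min}. A functor has degree $n$ if $cr_{n+1}F$ is acyclic. The $k$-th differential at the base point, $\nabla^kF$, is obtained by applying $D_1=P_1$ to $cr_kF$ in each variable. We need three properties.

1) $P_n$ is exact and preserves quasi-isomorphisms. It commutes with direct sums, with filtered colimits, with total complexes of simplicial functors, and with tensoring by a fixed complex. Indeed, $P_nF(X)$ is a total complex of natural summands of the complexes $F(X\vee\dots\vee X)$.

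2) If $F$ has degree $n$, then $F\to P_nF$ is a quasi-isomorphism.

3) If $G$ is reduced in each of $k>n$ variables, then $P_n$ of $X\mapsto G(X,\dots,X)$ is acyclic.

If $N$ is a complex of projective $\K[\Sigma_k]$-modules, we can filter it by degree, and 1) and 3) give
\begin{equation}\label{eq:kill}
P_n(N\otimes_{\Sigma_k}F^{\otimes k})\simeq0\qquad\text{for }k>n.
\end{equation}
In particular, over a field of characteristic zero, the layers of a Schur functor $T_N$ are its homogeneous summands, and $\nabla^kT_N\simeq N(k)\otimes X_1\otimes\dots\otimes X_k$.

\section{Functional Equations}

An addition formula for a power series $f$ has the form $f(x+y)=\phi(f(x),f(y))$, where $\phi(u,v)=u+v+(\text{mixed terms})$. This suggests the following definition.

\begin{definition}
An \emph{equation} is a Schur functor
$$\Phi(V,W)=V\oplus W\oplus\bigoplus_{i,j\ge1}\Phi(i,j)\otimes_{\Sigma_i\times\Sigma_j}V^{\otimes i}\otimes W^{\otimes j}$$
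of graded modules. We put $\Phi(1,0)=\Phi(0,1)=\K$, and $\Phi(i,0)=\Phi(0,i)=0$ for $i\neq1$. A \emph{solution} is a functor $F:\C\to Ch(\K)$ with a natural isomorphism of graded modules
$$\alpha:\Phi(FX,FY)\to F(X\vee Y)$$
which is given by $F(\iota)$ on the first two summands. It is \emph{strict} if the $\Phi(i,j)$ are complexes and $\alpha$ is a chain map. It is \emph{nondegenerate} if some $F(X)$ has $\K$ as a direct summand in some degree.
\end{definition}

The condition on the first two summands is only a normalization. By naturality, any $\alpha$ restricts to $F(\iota)u$ and $F(\iota)v$ for automorphisms $u,v$ of the graded functor $F$, and we may compose it with $\Phi(u^{-1},v^{-1})$. Over a field, nondegenerate means nonzero.

A \emph{bracketing} $w$ of a nonempty finite set $S$ is a fully parenthesized word in which each element of $S$ occurs once. Iterating $\Phi$ and $\alpha$ according to $w$ gives a Schur functor $\Phi_w$ and an isomorphism
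$$\alpha_w:\Phi_w\big((FX_s)_{s\in S}\big)\to F\Big(\bigvee_{s\in S} X_s\Big).$$
Let $M_w$ be the coefficient of the multilinear term of $\Phi_w$. Taking all $X_s$ equal and composing with $F(+)$, we obtain a map
$$\rho_w:M_w\to\End_F(S).$$
By naturality,
\begin{equation}\label{eq:rho}
\alpha_w\Big(m\otimes\bigotimes_s x_s\Big)=\rho_w(m)\big((\iota x_s)_s\big)\qquad\text{for }x_s\in F(X_s).
\end{equation}
If $F$ is nondegenerate, we can let each $x_s$ generate a free summand of rank one. Since $\alpha_w$ is injective, it follows that $\rho_w$ is injective.

\begin{definition}
A solution is \emph{coherent} if, for every $S$, the image of $\rho_w$ is a subcomplex of $\End_F(S)$ which is independent of the bracketing $w$.
\end{definition}

For a strict solution the images are automatically subcomplexes. Note that we do not prescribe how the different $M_w$ are to be identified.

Suppose that $w=(w'w'')$, where $w'$ and $w''$ are bracketings of $I$ and $J$. Write $w|B$ for the bracketing obtained by deleting the letters outside $B$. Since $\Phi(V,0)=V=\Phi(0,V)$, expanding $\Phi(\Phi_{w'},\Phi_{w''})$ gives
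\begin{equation}\label{eq:M}
M_w=\bigoplus_{\pi,\pi'}\Phi(\pi,\pi')\otimes\bigotimes_{B\in\pi\cup\pi'}M_{w|B},
\end{equation}
where $\pi$ runs over the partitions of $I$ and $\pi'$ over those of $J$. Here is the corresponding condition on an operad.

\begin{definition}
An operad $\oa$ \emph{admits} $\Phi$ if there are equivariant maps of graded modules $\theta:\Phi(I,J)\to\oa(I\sqcup J)$, equal to the unit in total arity one, such that composition gives isomorphisms
\begin{equation}\label{eq:free}
\bigoplus_{\pi,\pi'}\Phi(\pi,\pi')\otimes\bigotimes_{B\in\pi\cup\pi'}\oa(B)\stackrel{\cong}{\longrightarrow}\oa(I\sqcup J)
\end{equation}
for all $I$ and $J$.
\end{definition}

Thus $T_\oa(V\oplus W)\cong\Phi(T_\oa V,T_\oa W)$ is free as a right module over two copies of $\oa$, when differentials are ignored.

\begin{lemma}\label{lem:pbw}
If $\oa$ admits $\Phi$, then $\theta$ induces a natural isomorphism of graded modules $\Phi(A,A')\to A\sqcup A'$ for all $\oa$-algebras $A$ and $A'$. Consequently, if $A$ is a coproduct preserving functor from $\C$ to $\oa$-algebras, then $U_\oa\circ A$ is a coherent solution. Each of its maps $\rho_w$ is an isomorphism $M_w\cong\oa(S)$ followed by the action of $\oa$.
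\end{lemma}

\begin{proof}
The map evaluates $\theta(\varphi)$ on elements of $A$ and $A'$ inside $A\sqcup A'$. For free algebras it is an isomorphism by (\ref{eq:free}). Both sides preserve reflexive coequalizers, and every algebra is a reflexive coequalizer of free ones. This proves the first assertion. The rest follows by comparing (\ref{eq:M}) with (\ref{eq:free}) and using induction on $|S|$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\Phi$ be any equation and $(F,\alpha)$ a nondegenerate solution. The following are equivalent.

1) The solution is coherent.

2) There are an operad $\oa$ admitting $\Phi$ by maps $\theta$, and a coproduct preserving functor $A$ from $\C$ to $\oa$-algebras, such that $F=U_\oa\circ A$ and $\alpha$ is induced by $\theta$.

\noindent
In this case $(\oa,\theta,A)$ is unique up to isomorphism, and $\oa(S)\cong M_w$ as graded modules for every bracketing $w$ of $S$.
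\end{theorem}

\begin{proof}
By Lemma~\ref{lem:pbw}, 2) implies 1). The lemma and the injectivity of $\rho_w$ also show that the action identifies $\oa(S)$ with the image of $\rho_w$. Since $\theta$ is then determined by $\alpha$, we get uniqueness.

Assume 1), and let $\oa(S)$ be the common image of the maps $\rho_w$. It is a complex, and $\oa(1)$ is freely generated by the identity. A bijection of sets carries bracketings to bracketings, so $\oa$ is a symmetric sequence.

Let $w$ and $v$ be bracketings of disjoint sets, and let $u$ be obtained by substituting $v$ for the letter $s$ of $w$. Then $\Phi_u$ is obtained by substituting $\Phi_v$ in $\Phi_w$. Hence $M_w\otimes M_v$ is a summand of $M_u$, and (\ref{eq:rho}) gives
$$\rho_u(m\otimes m')=\rho_w(m)\circ_s\rho_v(m').$$
So $\oa$ is closed under composition. It is therefore an operad acting on $F$, and we obtain a factorization $F=U_\oa\circ A$.

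For $\varphi\in\Phi(I,J)$, define an operation on $F(X)$ by
$$\theta(\varphi)\big((x_i),(y_j)\big)=F(+)\,\alpha_{X,X}\Big(\varphi\otimes\bigotimes x_i\otimes\bigotimes y_j\Big).$$
This is equivariant in $I$ and $J$. By naturality, for $x_i\in F(X)$ and $y_j\in F(Y)$ we have
\begin{equation}\label{eq:theta}
\alpha_{X,Y}\Big(\varphi\otimes\bigotimes x_i\otimes\bigotimes y_j\Big)=\theta(\varphi)\big((\iota x_i),(\iota y_j)\big).
\end{equation}
Let $I$ and $J$ be nonempty and choose $w=(w'w'')$ as in (\ref{eq:M}). By the normalization of $\alpha$, the restriction of $\alpha_{w'}$ to the terms involving only the letters of $B\subset I$ is $F(\iota)\alpha_{w|B}$. The same holds for $w''$. So (\ref{eq:rho}) and (\ref{eq:theta}) show that $\rho_w$ is given on the summands of (\ref{eq:M}) by
$$\varphi\otimes\bigotimes_Bm_B\longmapsto\theta(\varphi)\circ\big(\rho_{w|B}(m_B)\big)_B.$$
Taking all the blocks to be singletons, we see that $\theta(\varphi)\in\oa(I\sqcup J)$. Moreover, the isomorphisms $\rho_{w|B}:M_{w|B}\to\oa(B)$ identify the map (\ref{eq:free}) with the isomorphism $\rho_w:M_w\to\oa(I\sqcup J)$. If $I$ or $J$ is empty, (\ref{eq:free}) is the identity. Thus $\oa$ admits $\Phi$.

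Finally, by (\ref{eq:theta}) the composite
$$\Phi(FX,FY)\longrightarrow A(X)\sqcup A(Y)\longrightarrow A(X\vee Y)$$
is $\alpha$. The first map is bijective by Lemma~\ref{lem:pbw}, so the second is an isomorphism of algebras.
\end{proof}

We call $\oa$ \emph{the operad of the solution}. By Lemma~\ref{lem:pbw}, the existence of one such solution forces the equation to hold for the coproduct of any two $\oa$-algebras.

For functors without natural co-operations, coherence is automatic.

\begin{proposition}\label{prop:auto}
Let $\K$ be a field of characteristic zero, and let $F\ne0$ take values in vector spaces. Suppose that the natural endomorphisms of $F$ are scalars, and that there is no nonzero natural map $F\to F^{\otimes j}$ for $j\ge2$. Then every solution $(F,\alpha)$ of every equation is coherent, with operad $\End_F$.
\end{proposition}

\begin{proof}
Take $p\in\End_F(k)$ and any bracketing $w$. Consider the natural map
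$$\alpha_w^{-1}\circ p\circ\iota^{\otimes k}:FX_1\otimes\dots\otimes FX_k\to\Phi_w(FX_1,\dots,FX_k).$$
Each homogeneous component of the target is a summand of some $N\otimes\bigotimes_i(FX_i)^{\otimes j_i}$. Fix the inputs other than the $i$-th, and apply linear functionals to the output factors other than $(FX_i)^{\otimes j_i}$. The result is a natural map $F\to F^{\otimes j_i}$. It vanishes for $j_i\geq2$ by hypothesis, and for $j_i=0$ because $F$ is reduced. For $j_i=1$ it is a scalar. Hence only the multilinear component survives, and it has the form $x\mapsto m\otimes x$ for some $m\in M_w$. Therefore $p=\rho_w(m)$.
\end{proof}

By the Yoneda lemma, the hypothesis holds for the forgetful functor on ungraded algebras over an operad of vector spaces, and in that case $\End_F$ is the given operad. So this functor satisfies $\Phi$ exactly when the operad admits $\Phi$.

\section{The Equation of an Operad}

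Not every operad admits an equation, as we shall see in Section~\ref{sec:en}. The obstruction disappears on passing to a resolution.

\begin{lemma}\label{lem:free}
An operad $\oq$ which is free as a graded operad admits an equation.
\end{lemma}

\begin{proof}
The module $\oq(I\sqcup J)$ is a direct sum over rooted trees with leaves $I\sqcup J$, whose vertices are decorated by generators. Call a vertex \emph{pure} if the leaves above it all lie in $I$ or all lie in $J$. Let $\Phi(I,J)$ be the sum over the trees without pure vertices, and let $\theta$ be the inclusion.

Cut a tree below each maximal subtree, possibly a single leaf, whose leaves all lie in $I$ or all lie in $J$. This gives partitions $\pi$ of $I$ and $\pi'$ of $J$, an arbitrary tree on each block, and a tree on $\pi\sqcup\pi'$ without pure vertices. The operation is inverse to grafting, so (\ref{eq:free}) is an isomorphism.
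\end{proof}

\begin{theorem}\label{thm:all}
For every operad $\op$ there is a quasi-isomorphism of operads $\oq\to\op$ such that $\oq$ is the operad of a nondegenerate coherent solution of some equation. One can take each $\oq(k)$ to be a complex of free $\K[\Sigma_k]$-modules.
\end{theorem}

\begin{proof}
We use the usual cofibrant resolution, built by induction on the arity. Suppose that $\oq'\to\op$ has generators in arities less than $k$, and is a quasi-isomorphism in those arities. In complexes of $\K[\Sigma_k]$-modules, factor $\oq'(k)\to\op(k)$ as an inclusion with degreewise free cokernel $G(k)$, followed by a quasi-isomorphism. Adjoin $G(k)$ as generators, with the resulting differential. This does not change the lower arities.

The union $\oq$ is free as a graded operad on the free $\K[\Sigma_k]$-modules $G(k)$. Hence each $\oq(k)$ is free over $\K[\Sigma_k]$, and Lemma~\ref{lem:free} applies. By Lemma~\ref{lem:pbw}, both $U_\oq$ and $T_\oq$ are coherent solutions. They are nondegenerate because $\K$ is a summand of $T_\oq(\K)$, and their operad is $\oq$.
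\end{proof}

\section{Taylor Towers of Solutions}

If the actions of the symmetric groups are ignored, the differentials can be found without coherence. The following extends the method of~\cite{Min} to all equations.

\begin{proposition}\label{prop:diff}
Let $\K$ be a field of characteristic zero and $F$ a strict solution of $\Phi$. For any bracketing $w$ of $k$ letters,
$$\nabla^kF(X_1,\dots,X_k)\simeq M_w\otimes D_1F(X_1)\otimes\dots\otimes D_1F(X_k).$$
\end{proposition}

\begin{proof}
The map $\alpha_w$ identifies $cr_kF$ with the sum of those components of $\Phi_w(FX_1,\dots,FX_k)$ which have positive degree in every variable. A component of degree $j\ge2$ in $FX_i$ is a summand of $N\otimes(FX_i)^{\otimes j}$ with $N$ independent of $X_i$. It is therefore killed by $D_1$ in that variable. Only the multilinear component remains, and $D_1$ commutes with tensoring by a fixed complex.
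\end{proof}

For coherent solutions we can describe the tower itself. Let $N$ be a right $\oa$-module and $A$ an $\oa$-algebra. Write $B(N,A)$ for the total complex of the simplicial bar construction $[r]\mapsto T_NT_\oa^rA$. The augmentation $B(\oa,A)\to A$ is a quasi-isomorphism. The operations of arity greater than $n$ form a submodule $\oa_{>n}$, with quotient $\oa_{\le n}$. We put $Q(A)=B(\oa_{\le1},A)$.

\begin{theorem}\label{thm:tower}
Let $F=U_\oa\circ A$ be as in Theorem~\ref{thm:main}. Assume that each $\oa(k)$ is a complex of projective $\K[\Sigma_k]$-modules and that the values of $F$ are degreewise flat. Then, compatibly with the maps in the tower,
$$P_nF\simeq B(\oa_{\le n},A).$$
In particular, with $Q(A)$ as the model for $D_1F$,
$$D_nF\simeq\oa(n)\otimes_{\Sigma_n}(D_1F)^{\otimes n}.$$
If $F$ is concentrated in positive degrees, then $F\to P_nF$ is an isomorphism on homology in degrees at most $n$.
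\end{theorem}

\begin{proof}
Write $T=T_\oa$. We first show that $X\mapsto Q(A(X))$ has degree one. For algebras $A'$ and $A''$, consider the simplicial free algebra
$$R_\bullet=T^{\bullet+1}A'\sqcup T^{\bullet+1}A''=T(T^\bullet A'\oplus T^\bullet A''),$$
augmented over $A'\sqcup A''$. By Lemma~\ref{lem:pbw}, the underlying augmented simplicial graded module is
$$\Phi(T^{\bullet+1}A',T^{\bullet+1}A'')\to\Phi(A',A'').$$
This has an extra degeneracy, and it still has one after $T^r$ is applied. Hence the total complex of $Q(R_\bullet)$ is quasi-isomorphic to $Q(A'\sqcup A'')$. On the other hand, for a free algebra the projection from $Q(TV)$ to the indecomposables $V$ is a quasi-isomorphism. The indecomposables of $R_\bullet$ have total complex $Q(A')\oplus Q(A'')$. Thus
$$Q(A'\sqcup A'')\simeq Q(A')\oplus Q(A'')$$
naturally in both algebras, and the second cross effect of $Q\circ A$ is acyclic.

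Next, regard $\oa(k)$ as the right module $\oa_{>k-1}/\oa_{>k}$. Its bar construction is obtained by applying $\oa(k)\otimes_{\Sigma_k}(-)^{\otimes k}$ levelwise to the simplicial complex that defines $Q(A)$. The shuffle map is equivariant and $\oa(k)$ is projective, so
\begin{equation}\label{eq:layer}
B(\oa(k),A)\simeq\oa(k)\otimes_{\Sigma_k}Q(A)^{\otimes k}.
\end{equation}
The values of $Q\circ A$ are degreewise flat. On a coproduct $X_1\vee\dots\vee X_{n+1}$ we may therefore replace $Q(A)$ in (\ref{eq:layer}) by $\bigoplus_iQ(A(X_i))$. For $k\le n$, no resulting summand involves all the variables. Hence (\ref{eq:layer}) has degree $n$, and so does $B(\oa_{\le n},A)$.

Finally, each simplicial level of $B(\oa_{>n},A)$ is a sum of functors $N\otimes_{\Sigma_k}F^{\otimes k}$ with $k>n$ and $N$ degreewise projective. By (\ref{eq:kill}), $P_nB(\oa_{>n},A)$ is acyclic. Therefore
$$P_nF\simeq P_nB(\oa,A)\simeq P_nB(\oa_{\le n},A)\simeq B(\oa_{\le n},A).$$
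The formula for the layers is (\ref{eq:layer}). If $F$ lies in positive degrees, then $B(\oa_{>n},A)$ lies in degrees greater than $n$, which proves the last assertion.
\end{proof}

\emph{From now on $\K$ is a field of characteristic zero}, so the hypotheses of Theorem~\ref{thm:tower} always hold.

\begin{corollary}\label{cor:p}
Let $\oq\to\op$ be a quasi-isomorphism of operads, and let $F$ be a coherent solution with operad $\oq$. Then $F$ is naturally quasi-isomorphic to a functor which factors through $\op$-algebras, and $D_nF\simeq\op(n)\otimes_{\Sigma_n}(D_1F)^{\otimes n}$.
\end{corollary}

\begin{proof}
Regard $\op$ as a right $\oq$-module. We have quasi-isomorphisms $F\leftarrow B(\oq,A)\to B(\op,A)$. The last complex is the total complex of a simplicial $\op$-algebra, so the shuffle map makes it a $\op$-algebra. The layers are given by Theorem~\ref{thm:tower}.
\end{proof}

\section{Exponential Functors}

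The function $e^x-1$ has the addition formula $\phi(u,v)=u+v+uv$. The corresponding equation is
$$\Phi_{\exp}(V,W)=V\oplus W\oplus V\otimes W.$$
Call a solution \emph{symmetric} if $\alpha$ carries the evident isomorphism $\Phi(V,W)\cong\Phi(W,V)$ to the one induced by $X\vee Y\cong Y\vee X$. The exponential functors of~\cite{Min} are the symmetric strict solutions of $\Phi_{\exp}$.

Such a solution has a natural commutative product. If it is nonzero and coherent, then $(ab)c=\lambda\,a(bc)$ for a nonzero scalar $\lambda$. Commutativity gives both $(ab)c=\lambda(ca)b$ and $(ab)c=\lambda(bc)a=\lambda^2(ca)b$, so $\lambda=1$. Thus coherence is equivalent to associativity, and the operad is the commutative operad.

To see that some hypothesis is needed, we use the following obstruction. In it, $\oa$ need not admit an equation.

\begin{lemma}\label{lem:obs}
Let $N$ be a symmetric sequence of vector spaces. Suppose that, on finite-dimensional vector spaces, $T_N=U_\oa\circ A$ for some operad $\oa$ and some coproduct preserving functor $A$. Then $N(k)\cong\oa(k)\otimes N(1)^{\otimes k}$ as $\Sigma_k$-modules.
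\end{lemma}

\begin{proof}
The module $N(k)$ is the subspace of $T_N(\K^k)$ of weight $(1,\dots,1)$ for the diagonal torus. Scalars act on $A(\K)$ by algebra maps, so this algebra is graded by positive weights, with $N(1)$ in weight one. Now $A(\K^k)$ is the coproduct of $k$ copies of $A(\K)$. It is the quotient of the free algebra on their direct sum by relations, each of which has weight at least two in one of the copies. So its part of weight $(1,\dots,1)$ is $\oa(k)\otimes N(1)^{\otimes k}$.
\end{proof}

\begin{example}\label{ex:hook}
Let $H$ be the reduced part of $X\mapsto S(X)\otimes\Lambda(X)$. By Pieri's rule, $H$ contains the irreducible Schur functor $S_\lambda$ twice for each hook $\lambda$, and contains no others. Let $F$ be a direct sum of countably many copies of $H$.

Compare the bifunctors $F(X)\otimes F(Y)$ and $cr_2F(X,Y)$. The second is a countable sum of copies of $H(X)\otimes H(Y)$. Each contains $S_\lambda(X)\otimes S_\mu(Y)$ countably often when $\lambda$ and $\mu$ are hooks, and contains nothing else. For $\lambda=\mu$, the interchange of $X$ and $Y$ acts on the multiplicity space. In both cases it exchanges infinitely many disjoint pairs of basis lines, so both of its eigenspaces have countably infinite dimension. By semisimplicity, the two bifunctors are isomorphic compatibly with the interchange. Hence $F$ is an exponential functor.

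Write $F=T_N$. Then $N(1)^{\otimes4}$ contains the regular representation of $\Sigma_4$, whereas $N(4)$ is nonzero and does not contain the irreducible representation $(2,2)$. By Lemma~\ref{lem:obs}, $F$ has no coproduct preserving factorization through the algebras over any operad. This contradicts Lemma 4.3 of~\cite{Min}.
\end{example}

The example depends on infinite multiplicities. The next theorem covers every functor with values in finite-dimensional vector spaces, and also every Schur functor with finite-dimensional coefficients, evaluated on finite-dimensional vector spaces.

\begin{theorem}\label{thm:rigid}
Let $\K$ be algebraically closed and $\C$ essentially small. Let $F$ be a symmetric solution of $\Phi_{\exp}$ with values in vector spaces. Suppose that $F$ is a direct sum of functors $F_d$ with finite-dimensional values, with no nonzero natural transformations between different summands. Then $F$ factors through a coproduct preserving functor into commutative algebras. Equivalently, $\alpha$ can be replaced by a coherent symmetric isomorphism.
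\end{theorem}

We shall use three published results.

(a) Thoma~\cite{Tho}: let $\chi$ be a positive definite class function on $\Sigma_\infty$, with $\chi(1)=1$, which is multiplicative on permutations with disjoint supports. Then there are $a_i,b_i\ge0$ with $\sum a_i+\sum b_i\le1$ such that the value of $\chi$ on a $k$-cycle, $k\ge2$, is $\sum a_i^k+(-1)^{k-1}\sum b_i^k$.

(b) Voevodsky~\cite[Section 4]{Voe}: let $L$ be an object of a symmetric monoidal category $\D$ such that the cyclic permutation of $L^{\otimes3}$ is the identity. Then the colimit of the sequence $\D\to\D\to\cdots$ of functors $L\otimes-$ is symmetric monoidal, compatibly with $\D$, and $L$ is invertible in it.

(c) Deligne~\cite{Del}, in the form of~\cite[Theorem A]{Cou}: consider an essentially small rigid abelian symmetric monoidal category over an algebraically closed field $\K$ of characteristic zero, whose unit has endomorphism ring $\K$. If each object has a vanishing exterior power, then the category has a faithful exact symmetric monoidal functor to finite-dimensional $\K$-vector spaces.

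\begin{proof}
\emph{Step 1: a monoidal category.} Put $E=\K\oplus F$, so that $\alpha$ is a unital symmetric isomorphism $E(X)\otimes E(Y)\to E(X\vee Y)$. Let $R$ be the algebra of natural endomorphisms of $E$. By the hypothesis on the summands, $R$ is dual to the coalgebra
$$\K\oplus\bigoplus_d\int^X F_d(X)^*\otimes F_d(X),$$
and the natural endomorphisms of $E(X_1)\otimes\dots\otimes E(X_k)$ form the completed tensor power $R^{\hat\otimes k}$. Let $\D$ be the category of finite-dimensional continuous $R$-modules, with forgetful functor $\omega$.

Conjugation by $\alpha$ defines a continuous homomorphism $\Delta:R\to R\hat\otimes R$. It is cocommutative because $\alpha$ is symmetric, and the action on $\K$ is a counit. The element $\Psi=\alpha_{1(23)}^{-1}\alpha_{(12)3}$ of $R^{\hat\otimes3}$ intertwines the two iterates of $\Delta$. Give $\D$ the tensor product of vector spaces, with $\Psi$ as associativity constraint and the ordinary flip as symmetry.

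The pentagon, hexagon and unit axioms are equalities in completed tensor powers of $R$. They can be checked on $E(X_1)\otimes\dots\otimes E(X_k)$. There every edge is a comparison $\alpha_{w'}^{-1}\alpha_w$ of two bracketings, so they hold. Thus $\D$ is an abelian symmetric monoidal category with exact tensor product, and $\alpha$ makes $E$ a strong symmetric monoidal functor from $(\C,\vee)$ to $\mathrm{Ind}\,\D$.

The functor $\omega$ need not respect the associativity constraints. We shall replace it by an isomorphic functor that does.

\emph{Step 2: exterior powers.} Let $V\in\D$ have dimension $n>0$. The symmetry of $\D$ makes $\Sigma_r$ act on $V^{\otimes r}$. Let $t_k$ be the trace of a $k$-cycle on the vector space $\omega(V^{\otimes k})$. It is an integer, and $t_1=n$. The functor $\omega$ carries tensor products of morphisms to tensor products of linear maps. Hence the trace of any permutation is the product of the $t_k$ over its cycles.

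A $2k$-cycle is conjugate to the flip of $V^{\otimes k}\otimes V^{\otimes k}$ composed with $\sigma\otimes1$, where $\sigma$ is a $k$-cycle. Since this flip is the ordinary one, $t_{2k}=t_k$.

The normalized traces $n^{-r}\operatorname{tr}(\sigma\,|\,V^{\otimes r})$ define a function on $\Sigma_\infty$ as in (a). Put $x_i=na_i$ and $y_i=nb_i$. Then
$$\sum x_i+\sum y_i\le n,\qquad \sum x_i^{2^m}-\sum y_i^{2^m}=n\quad\text{for all }m\ge1.$$
Let $m$ tend to infinity. The contribution of the numbers less than $1$ tends to zero. The finitely many numbers greater than $1$ must cancel, since otherwise the largest uncancelled one would dominate. Therefore
$$\#\{i:x_i=1\}-\#\{i:y_i=1\}=n.$$
By the inequality, exactly $n$ of the $x_i$ equal $1$, and all the other $x_i$ and $y_i$ vanish. So $t_k=n$ for all $k$, and $V^{\otimes r}$ has the same character as $(\K^n)^{\otimes r}$. In particular, $\Lambda^{n+1}V=0$ and $\Lambda^nV$ is one-dimensional.

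\emph{Step 3: duals.} If $L\in\D$ is one-dimensional, the symmetry of $L\otimes L$ is the identity, and $L\otimes-$ is faithful and exact. Using (b) transfinitely, invert all such $L$. The resulting symmetric monoidal category $\D'$ is a filtered colimit of abelian categories along faithful exact functors. So it is abelian, and $\D\to\D'$ is faithful and exact. Every object of $\D'$ has the form $V\otimes L^{-1}$ with $V,L\in\D$ and $L$ one-dimensional, and hence has a vanishing exterior power. The endomorphism ring of the unit is a filtered colimit of endomorphism rings of one-dimensional objects of $\D$, so it is $\K$.

We check that $\D'$ is rigid by the usual Cramer's rule argument. Let $V$ be as in Step 2 and put $L=\Lambda^nV$. Comultiplication and multiplication in the exterior algebra give a composite
$$L\otimes V\to V\otimes\Lambda^{n-1}V\otimes V\to V\otimes L.$$
By Laplace expansion, which is an identity in $\mathbb Q[\Sigma_{n+1}]$, this differs from $(-1)^{n-1}$ times the symmetry by a map through $\Lambda^{n+1}V=0$. After adjusting a sign, we obtain evaluation and coevaluation maps between $V$ and $\Lambda^{n-1}V\otimes L^{-1}$ which satisfy the triangle identity for $V$. The other triangle composite is then idempotent, and its image is a dual of $V$. Thus $\D'$ is rigid.

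\emph{Step 4: the new structure.} By (c), there is a faithful exact symmetric monoidal functor $\omega'$ from $\D$ to vector spaces. Step 2 shows that $\omega'V$ and $\omega V$ have the same dimension, namely the largest $n$ with $\Lambda^nV\neq0$.

The exact contravariant functors $V\mapsto(\omega V)^*$ and $V\mapsto(\omega'V)^*$ are represented by injective objects of $\mathrm{Ind}\,\D$. In both, the multiplicity of a simple object in the socle is its dimension. An injective comodule is determined by its socle, so $\omega\cong\omega'$ as functors.

Extend $\omega'$ to $\mathrm{Ind}\,\D$. Then the original functor $E$ is isomorphic to $\omega'E$, which is strong symmetric monoidal. The fold maps now give $E(X)$ a natural commutative and associative product, for which $E(X\vee Y)$ is the coproduct $E(X)\otimes E(Y)$. The augmentation ideal is $F(X)$, and the theorem follows.
\end{proof}

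\section{Functors of Type $\frac{x}{1-x}$}

The addition formula of $x/(1-x)$ is $\phi(u,v)=(u+v+2uv)/(1-uv)$. It counts the nonempty words in which $u$ and $v$ alternate. Accordingly, let
$$\Phi_{alt}(V,W)=V\oplus W\oplus V\otimes W\oplus W\otimes V\oplus V\otimes W\otimes V\oplus W\otimes V\otimes W\oplus\cdots.$$
The associative operad admits this equation over any ring.

An alternating word of length at least three is obtained from a unique shorter one by appending one letter of each kind. Hence
$$\Phi_{alt}(V,W)\cong V\oplus W\oplus V\otimes W\oplus W\otimes V\oplus\Phi_{alt}(V,W)\otimes V\otimes W,$$
compatibly with the interchange of $V$ and $W$. So every symmetric strict solution is of type $\frac{x}{1-x}$ in the sense of Definition 5.1 of~\cite{Min}. The summand $V\otimes W$ defines a natural product on it. Here is a valid form of Lemma 5.3 of that paper.

\begin{proposition}
If the product of a nonzero coherent symmetric solution of $\Phi_{alt}$ is associative, then its operad is the associative operad.
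\end{proposition}

\begin{proof}
We have a map $Ass\to\oa$, which is bijective in arity two. Its kernel gives an ideal of polynomial identities. By (\ref{eq:free}), a product of two nonzero operations in disjoint sets of variables is nonzero, so this ideal is verbally prime.

Kemer~\cite{Kem} showed that a proper nonzero verbally prime ideal is the ideal of identities of $M_r(\K)$, $M_r(G)$ or $M_{r,s}(G)$, where $G$ is the Grassmann algebra. The algebras $\K$ and $G$ satisfy $[[x,y],z]=0$, but this operation is nonzero in $\oa$ by (\ref{eq:free}). All the other algebras on the list contain the upper triangular $2\times2$ matrices, which satisfy no identity of degree three. Hence $Ass(3)\to\oa(3)$ is injective.

By Theorem~\ref{thm:main}, $\oa(k)$ and $Ass(k)$ have the same dimension for all $k$. Since $\Phi_{alt}(j,1)=0$ for $j>2$, formula (\ref{eq:free}) with $|J|=1$ shows that $\oa$ is generated in arities two and three. So the map is surjective, and hence bijective.
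\end{proof}

Unlike the exponential case, associativity does not follow from coherence.

\begin{example}
A Zinbiel algebra has a product satisfying $(a\prec b)\prec c=a\prec(b\prec c+c\prec b)$. The free Zinbiel algebra has a basis of nonempty words, and $a\prec b$ is the sum of the shuffles of $a$ and $b$ that begin with the first letter of $a$; see~\cite{Lod}. Let $\theta$ send an alternating word $c_1\cdots c_r$ to
$$c_1\prec(c_2\prec(\cdots\prec c_r)).$$

The source of (\ref{eq:free}) has a basis indexed by the orderings of $I\sqcup J$, each cut into maximal blocks $c_1,\dots,c_r$ of letters of the same kind. By induction on $r$, the image of such a basis element is the concatenation $c_1\cdots c_r$ plus words whose sequences of block lengths are lexicographically smaller. Indeed, every shuffle other than the concatenation shortens the first block. So (\ref{eq:free}) is unitriangular. The forgetful functor from Zinbiel algebras is therefore a coherent symmetric strict solution of $\Phi_{alt}$.

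On algebras in degree zero, every natural product has the form $x*y=s\,x\prec y+t\,y\prec x$. Comparing the coefficients of $xzy$ and $zxy$ in $(x*y)*z=x*(y*z)$ gives $s^2=st=t^2$, so $s=t$. Thus every natural associative product is commutative. A coproduct of two nonzero associative algebras is not commutative. Hence this functor has no coproduct preserving factorization through associative algebras.
\end{example}

We do not know the full list of operads that admit $\Phi_{alt}$. Without coherence there may be no operad at all, even for a Schur functor with finite-dimensional coefficients. So Theorem~\ref{thm:rigid} has no analogue here.

\begin{example}
Let $p_k$ be the power sum symmetric functions and $s_\lambda$ the Schur functions. Put
$$1+f=\frac1{1-2p_1-p_3}=\frac1{1-p_1}\cdot\frac1{1-g},\qquad g=p_1+p_1^2+\frac{p_1^3+p_3}{1-p_1}.$$
Since $p_1^3+p_3=2s_3+s_{21}+2s_{111}$, the series $f$ is a non-negative integral combination of Schur functions. It is therefore the character of a Schur functor $F=T_N$ with finite-dimensional coefficients.

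The function $2p_1+p_3$ is additive under direct sums. Hence $F(X\oplus Y)$ and $\Phi_{alt}(FX,FY)$ have the same character. Now take $X=Y$ and an automorphism of $X\oplus X$ which exchanges the two summands. Its odd powers have trace zero, so it has trace zero on each homogeneous part of $F(X\oplus X)$. It also has trace zero on each homogeneous part of $\Phi_{alt}(FX,FX)$, because it exchanges the two words of each length. These traces determine the multiplicities of the two eigenvalues considered in Example~\ref{ex:hook}. Consequently $F$ is a symmetric strict solution of $\Phi_{alt}$.

Here $N(1)=\K^2$, and $N(3)$ has character $8p_1^3+p_3$. So a $3$-cycle has trace $3$ on $N(3)$. Its trace on $\oa(3)\otimes(\K^2)^{\otimes3}$ is even for any finite-dimensional representation $\oa(3)$. By Lemma~\ref{lem:obs}, $F$ has no coproduct preserving factorization through the algebras over any operad.

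Moreover, $D_3F(\K)$ has dimension $9$, while $D_1F(\K)^{\otimes3}$ has dimension $8$. Thus the formula $D_nF\simeq(D_1F)^{\otimes n}$ also fails without coherence.
\end{example}

\section{Logarithmic Functors}

The function $f(x)=-\log(1-x)$ has the addition formula $\phi(u,v)=u+v+f\big((e^u-1)(e^v-1)\big)$. Let $\Lf$ be the free Lie algebra functor and $S^+$ the reduced symmetric algebra. Put
$$\Phi_{\log}(V,W)=V\oplus W\oplus\Lf(S^+V\otimes S^+W).$$
This is the equation in Example 7.3 of~\cite{Min}. In the general definition given there, $F$ itself replaces $\Lf$, which requires the domain to be $Ch(\K)$. The form above makes sense for every $\C$. Note that $\Phi_{\log}(k,1)$ is the trivial one-dimensional representation of $\Sigma_k$ for all $k$. In particular, a solution has a single binary operation $[-,-]$.

\begin{lemma}\label{lem:lie}
The Lie operad admits $\Phi_{\log}$.
\end{lemma}

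\begin{proof}
Let $X$ and $Y$ be vector spaces, put $\mathfrak g=\Lf(X)$ and $\mathfrak h=\Lf(Y)$, and let $\mathfrak k$ be the kernel of $\Lf(X\oplus Y)\to\mathfrak g\times\mathfrak h$. By two applications of Lazard elimination~\cite{Reu}, $\mathfrak k$ is the free Lie algebra on the elements
$$\ad y_1\cdots\ad y_{j-1}\,\ad x_1\cdots\ad x_i\,(y_j),\qquad i,j\ge1,$$
with the letters taken from bases of $X$ and $Y$. Send such an element to $x_1\cdots x_i\otimes y_1\cdots y_j$. This identifies $\mathfrak k/[\mathfrak k,\mathfrak k]$ with the tensor product of the augmentation ideals of the enveloping algebras of $\mathfrak g$ and $\mathfrak h$. The Lie algebras $\mathfrak g$ and $\mathfrak h$ act on it by left multiplication.

The class of $[g,h]$ is $g\otimes h$. This is clear for $h\in Y$, and it follows in general from
$$[g,[h,h']]=[h,[g,h']]-[h',[g,h]].$$
Define $S^+\mathfrak g\otimes S^+\mathfrak h\to\mathfrak k$ by symmetrizing
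$$\ad g_1\cdots\ad g_{i-1}\,\ad h_1\cdots\ad h_{j-1}\,[g_i,h_j]$$
in the $g$'s and in the $h$'s. By the Poincar\'e--Birkhoff--Witt theorem, the composite to $\mathfrak k/[\mathfrak k,\mathfrak k]$ is an isomorphism. Since $\mathfrak k$ is free and positively graded, the image of our map freely generates it. These formulas define $\theta$ and give $\Phi_{\log}(\Lf X,\Lf Y)\cong\Lf(X\oplus Y)$, which is (\ref{eq:free}).
\end{proof}

\begin{theorem}\label{thm:lie}
Let $F$ be a nonzero coherent solution of $\Phi_{\log}$ whose binary operation is antisymmetric. Then its operad is the Lie operad. Hence $F$ factors through a coproduct preserving functor into Lie algebras, and
$$D_nF\simeq Lie(n)\otimes_{\Sigma_n}(D_1F)^{\otimes n}.$$
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main} and Lemma~\ref{lem:lie}, the operad $\oa$ lies in degree zero, and $\dim\oa(k)=\dim Lie(k)=(k-1)!$.

The permutations of $[[x,y],z]$ span a quotient of the sum of the sign representation and the two-dimensional irreducible representation of $\Sigma_3$. This quotient is nonzero by (\ref{eq:free}), and it has dimension at most two. So either the Jacobi identity holds, or $[[x,y],z]$ is alternating.

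In the second case, $[[[x,y],z],t]=[[z,t],[x,y]]$ is alternating in all four variables. The even permutation $(x\,z)(y\,t)$ changes the sign of the right-hand side, which must therefore vanish. This contradicts (\ref{eq:free}) for $I=\{z,t\}$ and $J=\{x,y\}$. So the Jacobi identity holds, and we have a map $\psi:Lie\to\oa$, bijective in arity two.

Suppose that $\psi$ is bijective in arities at most $k$, where $k\ge2$. For either operad, consider (\ref{eq:free}) with $I=\{1,\dots,k\}$ and $J=\{k+1\}$. Let $Z$ be the sum of the summands in which $\pi$ has a block with more than one element. Equivalently, $Z$ is spanned by the composites obtained by substituting an operation in at least two of the variables of $I$ into another operation. It has codimension one, and the quotient is the trivial $\Sigma_k$-module $\Phi_{\log}(k,1)$.

The second description involves only arities at most $k$, so $\psi$ maps $Z$ onto $Z$. By dimension it is injective on $Z$. If the kernel of $\psi$ in arity $k+1$ were nonzero, it would therefore be a one-dimensional $\Sigma_{k+1}$-module with trivial restriction to $\Sigma_k$. As $k\geq 2$, it would be trivial. But $Lie(k+1)$ has no invariants, because the free Lie algebra on one generator is abelian. So $\psi$ is injective in arity $k+1$, and hence bijective. The remaining assertions follow from Theorems~\ref{thm:main} and~\ref{thm:tower}.
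\end{proof}

\section{Functional Equations and Little $n$-cubes}\label{sec:en}

For $2\le n<\infty$, let $\en$ be the homology of the little $n$-cubes operad. Its algebras are the $n$-Poisson algebras. By Cohen's computation~\cite{Coh}, the Poincar\'e polynomial of $\en(k)$ is
$$(1+t)(1+2t)\cdots(1+(k-1)t),$$
where $t$ records degree $n-1$. Minasian recovers these polynomials from the equation he associates with $f_n$.

Theorem~\ref{thm:all} and Corollary~\ref{cor:p} provide an equation and an operad $\oq\simeq\en$ admitting it. Every coherent solution with operad $\oq$ factors, up to natural quasi-isomorphism, through $n$-Poisson algebras. Its layers are
$$D_kF\simeq\en(k)\otimes_{\Sigma_k}(D_1F)^{\otimes k},$$
which also specifies the action of the symmetric groups. The free $n$-Poisson algebra functor $T_{\en}$ is quasi-isomorphic to the solution $T_\oq$.

In this construction we replaced the operad by a resolution, and we allowed $\alpha$ not to be a chain map. Both relaxations are necessary.

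\begin{proposition}\label{prop:en}
Let $2\le n<\infty$. Suppose that, for some object $X$, the homology of $D_1F(X)$ is nonzero and finite-dimensional, and that
$$\nabla^kF(X,\dots,X)\simeq\en(k)\otimes D_1F(X)^{\otimes k}\qquad\text{for }k\le4.$$
Then $F$ is not a strict solution of any equation. Moreover, neither $T_{\en}$ nor $U_{\en}$ is a solution of any equation, strict or not.
\end{proposition}

\begin{proof}
Suppose that $F$ is a strict solution of $\Phi$. Let $m_k$ be the Poincar\'e series of the homology of $M_w$ for $w=((\cdots(12)\cdots)k)$, and let $u_j$ be that of $\Phi(j,1)$. By Proposition~\ref{prop:diff}, $m_k$ is the Poincar\'e polynomial of $\en(k)$ for $k\le4$. Formula (\ref{eq:M}) gives
$$m_2=u_1,\qquad m_3=u_1m_2+u_2,\qquad m_4=u_1m_3+3u_2m_2+u_3.$$
Solving, we find
$$u_1=1+t,\qquad u_2=t+t^2,\qquad u_3=t^3-t.$$
The last polynomial has a negative coefficient, which is impossible.

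On complexes with zero differential, any solution structure on $T_{\en}$ is strict, and the first assertion applies with $X=\K$. If $U_{\en}$ were a solution, so would be its composite $T_{\en}$ with the free algebra functor.
\end{proof}

The obstruction $u_3$ is of the same kind as the Hilbert series condition by which Khoroshkin~\cite{Kho} tests the Poincar\'e--Birkhoff--Witt property for enveloping algebras.

\begin{remark}
This does not conflict with the computation in Example 8.4 of~\cite{Min}. That computation holds when the auxiliary functor $U$ is the reduced tensor algebra on $\Sigma^{n-1}X$. But this functor differs from $S^+\Sigma^{n-1}T_{\en}(X)$, with which it is identified there: their coefficients in arity two have dimensions $2$ and $3$. With the correct $U$, the formula does not express $T_{\en}(X\oplus Y)$ as a Schur functor of $T_{\en}(X)$ and $T_{\en}(Y)$. By Proposition~\ref{prop:en}, no formula does.
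\end{remark}

\begin{thebibliography}{99}

\bibitem{Coh} F.~R. Cohen, \emph{The homology of $\mathcal C_{n+1}$-spaces, $n\ge0$}, in The Homology of Iterated Loop Spaces, Lecture Notes in Math. 533, Springer, 1976.

\bibitem{Cou} K. Coulembier, \emph{Tannakian categories in positive characteristic}, Duke Math. J. 169 (2020); arXiv:1812.02452.

\bibitem{Del} P. Deligne, \emph{Cat\'egories tannakiennes}, in The Grothendieck Festschrift II, Birkh\"auser, 1990.

\bibitem{DT} V. Dotsenko and P. Tamaroff, \emph{Endofunctors and Poincar\'e--Birkhoff--Witt theorems}, arXiv:1804.06485.

\bibitem{Fre} B. Fresse, \emph{Modules over Operads and Functors}, Lecture Notes in Math. 1967, Springer, 2009.

\bibitem{Goo} T. Goodwillie, \emph{Calculus III: Taylor series}, Geom. Topol. 7 (2003).

\bibitem{HH} J.~E. Harper and K. Hess, \emph{Homotopy completion and topological Quillen homology of structured ring spectra}, Geom. Topol. 17 (2013).

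\bibitem{JM} B. Johnson and R. McCarthy, \emph{Deriving calculus with cotriples}, Trans. Amer. Math. Soc. 356 (2004).

\bibitem{Kem} A.~R. Kemer, \emph{Ideals of Identities of Associative Algebras}, Transl. Math. Monogr. 87, Amer. Math. Soc., 1991.

\bibitem{Kho} A. Khoroshkin, \emph{PBW property for associative universal enveloping algebras over an operad}, arXiv:1807.05873.

\bibitem{KP} N.~J. Kuhn and L.~A. Pereira, \emph{Operad bimodules, and composition products on Andr\'e--Quillen filtrations of algebras}, arXiv:1602.06618.

\bibitem{Lod} J.-L. Loday, \emph{Dialgebras}, in Lecture Notes in Math. 1763, Springer, 2001; arXiv:math/0102053.

\bibitem{MM} R. McCarthy and V. Minasian, \emph{On triples, operads, and generalized homogeneous functors}, arXiv:math/0401346.

\bibitem{Min} V. Minasian, \emph{Functional equations and their related operads}, arXiv:math/0306241.

\bibitem{Pen} U. Pennig, \emph{Exponential functors, $R$-matrices and twists}, arXiv:1804.05807.

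\bibitem{PV} G. Powell and C. Vespa, \emph{Higher Hochschild homology and exponential functors}, arXiv:1802.07574.

\bibitem{Reu} C. Reutenauer, \emph{Free Lie Algebras}, Oxford University Press, 1993.

\bibitem{Tay} J. Taylor, \emph{Formal group laws and chromatic symmetric functions of hypergraphs}, DMTCS Proceedings, FPSAC 2015.

\bibitem{Tho} E. Thoma, \emph{Die unzerlegbaren, positiv-definiten Klassenfunktionen der abz\"ahlbar unendlichen, symmetrischen Gruppe}, Math. Z. 85 (1964).

\bibitem{Tou} A. Touz\'e, \emph{On the structure of graded commutative exponential functors}, arXiv:1810.01623.

\bibitem{Voe} V. Voevodsky, \emph{$\mathbf A^1$-homotopy theory}, Doc. Math., Extra Volume ICM 1998, I.

\end{thebibliography}

\end{document}
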